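\documentclass[12pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\gr}{gr}

\title{Sharp Intersection Inequalities for Cotangent Tensors and Rational Quotients of K\"ahler Pairs}
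\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f:X\to Q$ be a holomorphic model of the rational quotient of a compact K\"ahler manifold, and let $L\subset(\Omega^1_X)^{\otimes m}$ be a pseudo-effective line bundle. S.~Liu showed that the numerical dimension of $L$ is at most that of $K_Q$. We prove that the positive intersection products satisfy
\[
\langle L^k\rangle\leq\Big(\frac mk\Big)^k\big\langle (f^*K_Q)^k\big\rangle
\]
for every $k$, and that this constant is optimal. Liu's theorem is the case in which the right-hand side vanishes.

We also prove these inequalities for log smooth compact K\"ahler pairs with real coefficients in $[0,1]$. For this purpose we construct the slope rational quotient of such a pair, which Campana had obtained for projective pairs with rational coefficients.
\end{abstract}

\section{Introduction}

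The rational quotient $X\dashrightarrow Q$ of a compact K\"ahler manifold has rationally connected fibres and a non-uniruled base. By Ou's theorem \cite{Ou25}, $K_Q$ is pseudo-effective, and one expects it to control the positivity of all cotangent tensors on $X$. For projective manifolds this principle goes back to Campana--P\u aun \cite[Section 7]{CP19} and Campana \cite{Cam16}. Cao--P\u aun \cite{CP25} established it for non-uniruled K\"ahler manifolds and asked about the general case. Liu \cite{Liu26} answered their question: every pseudo-effective line bundle $L\subset(\Omega^1_X)^{\otimes m}$ satisfies
\begin{equation}\label{eq:liu}
\nu(L)\leq\nu(K_Q).
\end{equation}

The numerical dimension $\nu(L)$ records only which positive intersection products $\langle L^k\rangle$ vanish. Our main theorem gives the optimal bound for all of them. The order on $(k,k)$-classes is defined in Section \ref{sec:products}; it implies the corresponding inequality after multiplication by any $\dim X-k$ nef classes.

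\begin{thm}\label{thm:A}
Let $f:X\to Q$ be a fibration of compact K\"ahler manifolds with rationally connected general fibre and with $K_Q$ pseudo-effective. Let $L$ be a pseudo-effective line bundle with a nonzero morphism $L\to(\Omega^1_X)^{\otimes m}$, $m\geq1$. Then
\begin{equation}\label{eq:main}
\langle L^k\rangle\leq\Big(\frac mk\Big)^k\big\langle (f^*K_Q)^k\big\rangle,\qquad 1\leq k\leq\dim X.
\end{equation}
For every $k$ and every multiple $m$ of $k$, the constant cannot be lowered.
\end{thm}

For $k>\nu(K_Q)$ the right-hand side is zero, and we recover \eqref{eq:liu}. For the other values of $k$, the proof in \cite{Liu26} yields the constant $(md^{m-1})^k$, where $d=\dim Q$. A slope argument based on \cite{CP19,CP25} lowers this to $m^k$, which is optimal for $k=1$. At the other end, for $k=d$, the bound follows from the semistability of the cotangent sheaf of the canonical model \cite{Gue16,GT22} and the Khovanskii--Teissier inequality. For $1<k<d$ we know of no earlier optimal bound, even when $X=Q$ is projective with ample canonical bundle.

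Our second theorem allows a boundary. A \emph{pair} $(X,\Delta)$ is a compact K\"ahler manifold with an $\R$-divisor having simple normal crossing support and coefficients in $[0,1]$. A \emph{tensor line} of degree $m\geq1$ is a saturated rank-one subsheaf $\ell\subset(\Omega^1_X)^{\otimes m}$. Allowing poles along $\Delta$ gives it a class $c_1(\ell,\Delta)$, and we call $\ell$ pseudo-effective if this class is. For reduced $\Delta$, it is the class of the saturation of $\ell$ in $\Omega^1_X(\log\Delta)^{\otimes m}$. Precise definitions, including those of log modifications and neat fibrations, are in Section \ref{sec:pairs}.

\begin{thm}\label{thm:B}
For every pair $(X,\Delta)$ there are a log modification $\pi:(X',\Delta')\to(X,\Delta)$ and a neat fibration $f:(X',\Delta')\to(R,\Delta_R)$ such that:
\begin{enumerate}[\rm(1)]
\item $K_R+\Delta_R$ is pseudo-effective;
\item every pseudo-effective tensor line on $(X,\Delta)$ is the pullback of a pseudo-effective tensor line on $(R,\Delta_R)$;
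\item if $\ell$ is such a line, of degree $m$, then for $1\leq k\leq\dim X$,
\[
\big\langle c_1(\ell,\Delta)^k\big\rangle\leq\Big(\frac mk\Big)^k\,\pi_*\big\langle \big(f^*(K_R+\Delta_R)\big)^k\big\rangle .
\]
\end{enumerate}
In particular $\nu(c_1(\ell,\Delta))\leq\nu(K_R+\Delta_R)$, with equality for some $\ell$ if $\dim R>0$. Properties {\rm(1)} and {\rm(2)} determine $X\dashrightarrow R$ up to bimeromorphic equivalence. For $\Delta=0$ it is the rational quotient.
\end{thm}

When $X$ is projective and $\Delta$ is rational, the quotient and the statement on numerical dimensions (in Nakayama's sense) are due to Campana \cite{Cam16}, who calls $R$ the slope rational quotient. To our knowledge, both are new for K\"ahler pairs with nonzero boundary.

The constant in \eqref{eq:main} comes from the arithmetic--geometric mean inequality: if nonnegative numbers have sum at most $m$, the product of any $k$ of them is at most $(m/k)^k$. Two ingredients turn this into a statement about cohomology classes.

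The first bounds the sum. On the base, a twisted K\"ahler--Einstein metric in a class $\gamma$ close to the canonical class shows that a tensor line has average trace at most $m$ with respect to $\gamma$. This is the method of Enoki \cite{Eno88}, Guenancia \cite{Gue16} and Guenancia--Taji \cite{GT22}. The second ingredient passes from the average trace to all powers. It is an inequality of Siu type, proved by the Monge--Amp\`ere method of Popovici \cite{Pop16}; compare the reverse Khovanskii--Teissier inequalities in \cite{LX16}.

\begin{thm}\label{thm:siu}
On a compact K\"ahler manifold of dimension $n$, let $\lambda$ be a pseudo-effective class and $\gamma$ a nef class with $\gamma^n>0$. Then
\[
\langle\lambda^k\rangle\leq\Big(\frac{n\,\lambda\cdot\gamma^{n-1}}{k\,\gamma^n}\Big)^k\gamma^k,\qquad 1\leq k\leq n.
\]
\end{thm}

The construction of the quotient in Section \ref{sec:quotient} follows the strategy of \cite{CP19,Cam16}. The adapted covers used there need not exist on a non-projective manifold, so we work with cone metrics instead.

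We use results from the recent preprints \cite{Ou25,CP25,CH24,Liu26,HX26}, each stated where it is needed. The K\"ahler minimal model theorem of Hacon--Xie \cite{HX26} enters only through Proposition \ref{prop:mmp}. It can be replaced by \cite{BCHM10} if the base is projective, and it is unnecessary if the (log) canonical class of the base is nef. We do not use the recently announced abundance results discussed in \cite{HL26}.

\subsubsection*{Conventions and notation}

\begin{itemize}
\item Unless stated otherwise, manifolds are connected, compact and K\"ahler. We set $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and write psef for pseudo-effective. Divisors, line bundles and closed forms also denote their cohomology classes.
\item A \emph{fibration} is a surjective holomorphic map with connected fibres; modifications are included. A \emph{meromorphic fibration} is a meromorphic map bimeromorphic to a fibration.
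\item For a pair $(X,\Delta)$, the coefficient of a prime divisor $P$ in $\Delta$ is $a_P$.
\item $A\asymp B$ means that $A/B$ is bounded above and below by positive constants.
\end{itemize}

\section{Preliminaries}

\subsection{Positive Intersection Products}\label{sec:products}

Let $(X,\omega)$ have dimension $n$. A \emph{test form} is a smooth strongly positive form $\Xi$ with $dd^c\Xi=0$. For $u,v\in H^{k,k}(X,\R)$ we write $u\leq v$ if $\int_X(v-u)\wedge\Xi\geq0$ for all test forms of bidegree $(n-k,n-k)$. This is well defined by the $dd^c$-lemma, and it holds whenever $v-u$ contains a closed positive current. It is preserved by limits and by pushforward under modifications. Any real $dd^c$-closed $(n-k,n-k)$-form becomes a test form after adding a large multiple of $\omega^{n-k}$, so $0\leq u\leq0$ forces $u=0$.

For a psef class $\alpha$, let $\langle\alpha^k\rangle$ be the positive intersection product and let $\nu(\alpha)=\max\{k:\langle\alpha^k\rangle\neq0\}$. We need the following properties; see \cite[Theorem 3.5]{BDPP13} and \cite[Section 1]{BEGZ10}.
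\begin{enumerate}[(P1)]
\item $\langle\alpha^k\rangle=\lim_{t\downarrow0}\langle(\alpha+t\omega)^k\rangle$, and $\langle\alpha^k\rangle=\alpha^k$ if $\alpha$ is nef. If $\beta-\alpha$ is psef, then $0\leq\langle\alpha^k\rangle\leq\langle\beta^k\rangle$.
\item If $\alpha$ is big, there are modifications $\pi_j$ and decompositions $\pi_j^*\alpha=H_j+E_j$, with $H_j$ nef and $E_j$ an effective $\R$-divisor, such that $\pi_{j*}(H_j^k)\to\langle\alpha^k\rangle$.
\item $\pi_*\langle(\pi^*\alpha)^k\rangle=\langle\alpha^k\rangle$ for every modification $\pi$.
\end{enumerate}
For big classes, (P3) holds because pullback preserves minimal singularities. The general case then follows from (P1).

Given a fibration $f:X\to Y$, an effective vertical $\R$-divisor $D$ is \emph{$f$-degenerate} if every prime divisor of $Y$ is the image of a prime divisor not contained in $\Supp D$.

\begin{thm}[{\cite[Theorems 3.1, 3.11, 3.17 and Corollary 3.19]{Liu26}}]\label{thm:deg}
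Let $D$ be $f$-degenerate and let $\alpha\in H^{1,1}(Y,\R)$. Then $f^*\alpha+D$ is psef if and only if $\alpha$ is psef. In that case
\[
\langle(f^*\alpha+D)^k\rangle=\langle(f^*\alpha)^k\rangle\ \text{ for all }k,\qquad \nu(f^*\alpha)=\nu(\alpha).
\]
\end{thm}

\subsection{Geometry of Pairs}\label{sec:pairs}

\subsubsection{Orbifold Sheaves}

Let $(X,\Delta)$ be a pair of dimension $n$. Fix a Hermitian metric $g_\Delta$ on $X\setminus\Supp\Delta$ which is locally comparable to $\sum|z_i|^{-2a_i}|dz_i|^2$ in coordinates where $\Delta=\sum a_i\{z_i=0\}$. Since $a_i\leq1$, these local models are comparable on overlaps. Thus $g_\Delta$ exists, and the definitions below do not depend on its choice.

An \emph{orbifold sheaf} is a torsion-free sheaf built from $T_X$ by taking duals, determinants, tensor products modulo torsion, saturated subsheaves and torsion-free quotients. It inherits a metric from $g_\Delta$ on a dense Zariski open set. Let $\cE$ be such a sheaf, and let $e$ generate $\det\cE$ near a general point of a prime divisor $P=\{z_1=0\}$. Then $|e|\asymp|z_1|^{w_P}$ for a real number $w_P$, which is zero if $a_P=0$. For a subsheaf of a tensor bundle this is seen by expanding $e$ in the coordinate frame, and for a subquotient one divides two such estimates. We put
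\[
c_1(\cE,\Delta):=c_1(\det\cE)+\sum_Pw_P\,P .
\]
This class is additive in exact sequences and changes sign under duality. Moreover $c_1(\Omega^1_X,\Delta)=K_X+\Delta$.

A meromorphic morphism $\phi:\cE\to\cE'$ is \emph{bounded} if its norm is bounded near a general point of every prime divisor. Taking the vanishing orders of $|\det\phi|$, we find:
\begin{equation}\label{eq:bounded}
\text{$\phi$ bounded and generically bijective}\ \Longrightarrow\ c_1(\cE',\Delta)-c_1(\cE,\Delta)\text{ is effective.}
\end{equation}

Let $\cF\subset T_X$ be saturated. Near a general point of $P=\{z_1=0\}$ it has a frame $v_1,\dots,v_s$ of one of two types.
\begin{enumerate}[(a)]
\item If $\cF$ is tangent to $P$, all $v_j$ lie in $T_X(-\log P)$. The frame is then uniformly equivalent to a $g_\Delta$-orthonormal one.
\item Otherwise we can arrange $dz_1(v_1)=1$ and $dz_1(v_j)=0$ for $j\geq2$. Then $|z_1|^{a_P}v_1,v_2,\dots,v_s$ is uniformly equivalent to an orthonormal frame.
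\end{enumerate}
If $\cS\subset\Omega^1_X$ is the annihilator of $\cF$, it follows that
\begin{equation}\label{eq:c1}
c_1(\cF,\Delta)=c_1(\cF)-\sum_{P\text{ of type (b)}}a_PP,\qquad
c_1(\cS,\Delta)=c_1(\cS)+\sum_{P\text{ of type (a)}}a_PP .
\end{equation}

A class $\alpha\in H^{n-1,n-1}(X,\R)$ is \emph{movable} if it is nonnegative on psef classes. Given such a class, set $\deg\cE=c_1(\cE,\Delta)\cdot\alpha$ and $\mu(\cE)=\deg\cE/\rk\cE$. Let $\mu_{\max}(\cE)$ be the supremum of $\mu$ over the nonzero saturated subsheaves of $\cE$.

\begin{lem}\label{lem:tensor}
Let $\cE_1,\dots,\cE_m$ be orbifold sheaves and let $\ell$ be a saturated rank-one subsheaf of their tensor product. Then $\deg\ell\leq\sum_j\mu_{\max}(\cE_j)$.
\end{lem}

\begin{proof}
We use the instability flag, as in Bogomolov \cite{Bog79} and Ramanan--Ramanathan \cite{RR84}. Let $V_j$ be a vector space of dimension $\rk\cE_j$, and let $G=\prod GL(V_j)$ act on $V=\bigotimes V_j$. Every vector is unstable, because $G$ contains the scalars. We recall the following facts from \cite{Kem78}, \cite[\S\S12--13]{Kir84} and \cite[Proposition 1.12]{RR84}.

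The optimal one-parameter subgroup of $v\neq0$ defines flags $0=V_{j,0}\subset V_{j,1}\subset\cdots$ in the $V_j$, with integer weights $b_{j,1}>b_{j,2}>\cdots$, and hence a filtration of $V$. The space $\mathbb P(V)$ is a finite union of $G$-stable locally closed strata. On each stratum the weights are constant, and the flags depend algebraically and equivariantly on $[v]$. Let $\bar v\in\gr^qV$ be the leading term of $v$. There is a homogeneous polynomial map of some degree $N\geq1$,
\[
\Phi:\gr^qV\to\bigotimes_{j,i}\big(\det V_{j,i}/V_{j,i-1}\big)^{\otimes c_{j,i}},
\]
equivariant under $\prod GL(V_{j,i}/V_{j,i-1})$, such that $\Phi(\bar v)\neq0$ and $(c_{j,i})$ is a positive multiple of $(b_{j,i})$.

Since $\Phi$ is polynomial, its weights are nonnegative, so $c_{j,1}\geq c_{j,2}\geq\dots\geq0$. The action of the scalars of $GL(V_j)$ gives $\sum_ic_{j,i}\dim(V_{j,i}/V_{j,i-1})=N$ for each $j$.

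Over a dense Zariski open subset of $X$, the fibres of $\ell$ lie in a single stratum. Their flags are meromorphic outside a set of codimension two, so they extend to flags of saturated subsheaves $\cE_{j,i}\subset\cE_j$. Choose $\Phi$ for one fibre. By equivariance it defines a nonzero meromorphic morphism
\[
\ell^{\otimes N}\to\bigotimes_{j,i}\big(\det\cE_{j,i}/\cE_{j,i-1}\big)^{\otimes c_{j,i}} .
\]
In unitary frames adapted to the flags, $|\Phi(\bar v)|\leq C|v|^N$ with $C$ independent of the point. So this morphism is bounded. Set $c_{j,i}=0$ past the end of each flag. By \eqref{eq:bounded} and summation by parts,
\[
N\deg\ell\leq\sum_{j,i}(c_{j,i}-c_{j,i+1})\deg\cE_{j,i}\leq N\sum_j\mu_{\max}(\cE_j).\qedhere
\]
\end{proof}

\subsubsection{Neat Fibrations}

\begin{defi}
A fibration $f:(X,\Delta)\to(Y,\Delta_Y)$ between pairs is \emph{neat} if $a_E=1$ for every prime divisor $E$ with $\operatorname{codim}f(E)\geq2$, and if for every prime divisor $P\subset Y$,
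\begin{equation}\label{eq:base}
1-a_P=\max_{f(E)=P}\frac{1-a_E}{t_E},\qquad t_E:=\ord_Ef^*P .
\end{equation}
A \emph{log modification} is a bimeromorphic neat fibration. In that case $\Delta$ is the strict transform of $\Delta_Y$ plus the reduced exceptional divisor.
\end{defi}

Formula \eqref{eq:base} says that $(Y,\Delta_Y)$ is Campana's orbifold base \cite{Cam04,Cam16}. A composite of log modifications is a log modification.

\begin{lem}\label{lem:model}
Every meromorphic fibration $X\dashrightarrow Y_0$ of a pair $(X,\Delta)$ is bimeromorphic to a neat fibration $f:(X',\Delta')\to(Y,\Delta_Y)$, where $\pi:(X',\Delta')\to(X,\Delta)$ is a log modification contracting every $f$-exceptional divisor.
\end{lem}

\begin{proof}
By flattening \cite{Hir75}, we may assume that $Y_0$ is a K\"ahler manifold and that no prime divisor of $X$ has image of codimension at least two. Define $\Delta_0$ on $Y_0$ by \eqref{eq:base}, with $E$ running over the prime divisors of $X$ and $\max\varnothing=0$. Let $Y\to Y_0$ be a log resolution of $\Delta_0$, and let $\Delta_Y$ be the strict transform of $\Delta_0$ plus the reduced exceptional divisor. Choose a log modification $X'$ on which the map to $Y$ is holomorphic. A divisor of $X'$ that is $f$-exceptional, or that dominates an exceptional divisor of $Y\to Y_0$, is $\pi$-exceptional. All $\pi$-exceptional divisors have coefficient one and contribute zero to \eqref{eq:base}. Hence $f$ is neat.
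\end{proof}

A tensor line is determined by its restriction to a dense open set. So a tensor line $\ell$ on $Y$ has a saturated pullback $f^\#\ell$ under any meromorphic fibration $f$.

\begin{lem}\label{lem:pull}
If $f:(X,\Delta)\to(Y,\Delta_Y)$ is neat and $\ell$ is a tensor line on $Y$, then
\[
c_1(f^\#\ell,\Delta)=f^*c_1(\ell,\Delta_Y)+D
\]
for an $f$-degenerate $\R$-divisor $D$.
\end{lem}

\begin{proof}
Let $u$ be a local generator of $\ell$ and put $W=\sum w_PP$. In coordinates adapted to $\Delta_Y$, the norm $|u|$ is comparable to a sum of terms $|u_I|\prod|y_i|^{r_{I,i}}$ with $u_I$ holomorphic. Along $\{y_i=0\}$ each term vanishes to order at least the corresponding weight $w_i$. Hence $|u|\leq C\prod|y_i|^{w_i}$ near every point of $Y$.

Let $o_E$ be the vanishing order of $|f^*u|$ along a prime divisor $E\subset X$. The required identity holds with $D=\sum_E(o_E-\ord_Ef^*W)E$. We examine $f^*$ on one-forms near a general point of $E$.

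If $E$ is horizontal, the $f^*y_j$ are part of a coordinate system on $E$. So $f^*$ preserves norms up to constants, and $\ord_ED=0$.

If $f(E)$ is a divisor $P$, we can write $f^*y_1=z_1^{t_E}$ and $f^*y_j=z_j$ for $j\geq2$. The pullback of $|y_1|^{-a_P}dy_1$ has norm $\asymp|z_1|^{t_E(1-a_P)-(1-a_E)}$. By \eqref{eq:base} this exponent is nonnegative, so $\ord_ED\geq0$. For an $E$ realizing the maximum the exponent is zero, and then $\ord_ED=0$.

If $E$ is $f$-exceptional, then $a_E=1$ and all the forms $f^*(dy_j/y_j)$ are bounded. So $f^*$ is bounded and $\ord_ED\geq0$.
\end{proof}

\subsubsection{Minimal Models}

Hacon--Xie \cite[Theorem 1.1(2)]{HX26} prove that a compact K\"ahler generalized klt pair with big adjoint class has a good log terminal model. We use this in the following form.

\begin{prop}\label{prop:mmp}
Let $(Y,\Delta)$ be a pair of dimension $d$, and let $\beta$ be a K\"ahler class with $K_Y+\Delta+\beta$ big. There are a log modification $p:(W,\Delta_W)\to(Y,\Delta)$, a nef and big class $\gamma$ on $W$, and an effective $\R$-divisor $N$ such that
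\[
p^*(K_Y+\Delta+\beta)=\gamma+N .
\]
Moreover, $E\cdot\gamma^{d-1}=0$ for every prime divisor $E$ which is $p$-exceptional or contained in $\Supp N$.
\end{prop}

\begin{proof}
For small $\delta>0$ the class $\beta+\delta\Delta$ is K\"ahler. Together with the boundary $(1-\delta)\Delta$, it defines a generalized klt pair with adjoint class $K_Y+\Delta+\beta$. Let $Y\dashrightarrow Y^{\rm m}$ be a log terminal model, and let $p:W\to Y$, $q:W\to Y^{\rm m}$ be a common log resolution with $p$ projective. Let $\gamma$ be the pullback of the adjoint class of $Y^{\rm m}$. By the negativity lemma, $N$ is effective and $q$-exceptional. Since $Y\dashrightarrow Y^{\rm m}$ extracts no divisor, all $p$-exceptional divisors are $q$-exceptional. The projection formula gives the last assertion.
\end{proof}

\section{Inequalities for Positive Intersection Products}

\subsection{An Inequality of Siu Type}

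\begin{proof}[Proof of Theorem \ref{thm:siu}]
Suppose first that $\lambda$ and $\gamma$ are K\"ahler. Fix a K\"ahler form $\sigma\in\lambda$ and a test form $\Xi$ of bidegree $(n-k,n-k)$. After adding $\eps\sigma^{n-k}$ to $\Xi$, we may assume that $\sigma^k\wedge\Xi>0$ everywhere. By Yau's theorem \cite{Yau78}, there is a K\"ahler form $\chi\in\gamma$ with
\[
\chi^n=c\,\sigma^k\wedge\Xi,\qquad c=\frac{\gamma^n}{\lambda^k\cdot\Xi}.
\]
Diagonalize $\sigma$ with respect to $\chi$ at a point. The product of any $k$ eigenvalues is at most $(\tr_\chi\sigma/k)^k$. Therefore $(\tr_\chi\sigma/k)^k\chi^k-\sigma^k$ is strongly positive, and
\[
1\leq c\,\Big(\frac{\tr_\chi\sigma}{k}\Big)^k\,\frac{\chi^k\wedge\Xi}{\chi^n}.
\]
Take the $(k+1)$-th root and integrate against the probability measure $\chi^n/\gamma^n$. H\"older's inequality with exponents $(k+1)/k$ and $k+1$ gives
\[
1\leq c\,\Big(\frac{n\,\lambda\cdot\gamma^{n-1}}{k\,\gamma^n}\Big)^k\,\frac{\gamma^k\cdot\Xi}{\gamma^n}.
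\]
Substituting the value of $c$ proves the assertion. By continuity, it holds for all nef $\lambda$ and $\gamma$ with $\gamma^n>0$.

If $\lambda$ is big, take $\pi_j^*\lambda=H_j+E_j$ as in (P2) and apply the nef case to $H_j$ and $\pi_j^*\gamma$. We have $H_j\cdot\pi_j^*\gamma^{n-1}\leq\lambda\cdot\gamma^{n-1}$. Pushing forward and letting $j\to\infty$ proves the assertion for $\lambda$. The psef case follows from (P1).
\end{proof}

\begin{cor}\label{cor:siu}
Let $g:X\to W$ be a fibration with $d=\dim W\geq1$. Let $\lambda$ be psef and $\gamma$ nef on $W$, with $\gamma^d>0$. Then for $1\leq k\leq\dim X$,
\[
\langle(g^*\lambda)^k\rangle\leq\Big(\frac{d\,\lambda\cdot\gamma^{d-1}}{k\,\gamma^d}\Big)^kg^*\gamma^k .
\]
\end{cor}

\begin{proof}
Let $\omega$ be a K\"ahler class on $X$, let $v$ be the $\omega$-volume of a general fibre, and put $n=\dim X$. For $\gamma_\eps=g^*\gamma+\eps\omega$, up to terms $O(\eps^{n-d+1})$,
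\[
\gamma_\eps^n=\binom nd\eps^{n-d}v\,\gamma^d,\qquad
g^*\lambda\cdot\gamma_\eps^{n-1}=\binom{n-1}{d-1}\eps^{n-d}v\,\lambda\cdot\gamma^{d-1}.
\]
Apply Theorem \ref{thm:siu} to $g^*\lambda$ and $\gamma_\eps$, use $n\binom{n-1}{d-1}=d\binom nd$, and let $\eps\to0$.
\end{proof}

\subsection{A Slope Estimate}

\begin{prop}\label{prop:slope}
Let $(X,\Delta)$ be a pair of dimension $n$. Suppose that
\[
K_X+\Delta+\beta=\gamma+E,
\]
where $\beta$ and $\gamma$ are nef and $E=\sum e_PP$ is an effective $\R$-divisor. Then every saturated subsheaf $\cS\subset\Omega^1_X$ of rank $r$ satisfies
\[
c_1(\cS,\Delta)\cdot\gamma^{n-1}\leq\frac rn\,\gamma^n+E\cdot\gamma^{n-1}.
\]
\end{prop}

\begin{proof}
Let $\cF\subset T_X$ be the annihilator of $\cS$, and let $I$ be the set of components of $\Delta$ to which $\cF$ is tangent. By \eqref{eq:c1}, $c_1(\cS,\Delta)=c_1(\cS)+\sum_{P\in I}a_PP$.

Add the same small K\"ahler class to $\beta$ and $\gamma$, and then move a small multiple of $\Delta$ into $\beta$. By continuity we may thus assume that $\beta$ and $\gamma$ are K\"ahler and that all $a_P<1$. Fix K\"ahler forms $\eta\in\beta$ and $\omega\in\gamma$.

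\smallskip
\noindent\emph{Step 1. The metrics.}
For each component $P$ of $\Delta+E$, let $s_P$ be the canonical section of $\mathcal O_X(P)$. Choose a smooth metric with $|s_P|\leq1$ and curvature form $\theta_P$. For $0<\eps\leq1$,
\[
\theta_{P,\eps}:=\theta_P+dd^c\log(|s_P|^2+\eps^2)=\tau_{P,\eps}+\rho_{P,\eps}\,\theta_P,
\]
where
\[
\rho_{P,\eps}=\frac{\eps^2}{|s_P|^2+\eps^2},\qquad
\tau_{P,\eps}=\frac{\eps^2}{(|s_P|^2+\eps^2)^2}\,\frac{\sqrt{-1}}{2\pi}\,D's_P\wedge\overline{D's_P}\ \geq0 .
\]
Choose a smooth volume form $dV$ with $-\Ric(dV)=\omega-\eta+\sum(e_P-a_P)\theta_P$. By the Aubin--Yau theorem \cite{Yau78}, there are K\"ahler forms $\omega_\eps=\omega+dd^c\varphi_\eps$ with
\[
\omega_\eps^n=e^{\varphi_\eps}F_\eps\,dV,\qquad F_\eps=\prod_P(|s_P|^2+\eps^2)^{e_P-a_P}.
\]
They satisfy
\begin{equation}\label{eq:ric}
-\Ric(\omega_\eps)=\omega_\eps-\eta+\sum_P(e_P-a_P)\theta_{P,\eps}.
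\end{equation}

We have $C^{-1}\prod|s_P|^{2e_P}\leq F_\eps\leq C\prod|s_P|^{-2a_P}$. The lower bound and Jensen's inequality bound $\int\varphi_\eps\,dV$ from above. As $\varphi_\eps$ is $\omega$-psh, $\sup\varphi_\eps\leq C$. The upper bound then shows that $e^{\varphi_\eps}F_\eps$ is bounded in $L^q$ for some $q>1$. By Ko\l odziej's H\"older estimate \cite{Kol08}, the functions $\varphi_\eps-\sup\varphi_\eps$ are uniformly bounded and equicontinuous. Along a sequence $\eps\to0$, to which we now restrict, they converge uniformly to a continuous $\omega$-psh function $\psi$. Put $\omega_\psi=\omega+dd^c\psi$.

\smallskip
\noindent\emph{Step 2. Two limits.}
The measures $\omega\wedge\omega_\eps^{n-1}$ converge weakly to $\omega\wedge\omega_\psi^{n-1}$, which does not charge divisors. Also $0\leq\rho_{P,\eps}\leq1$, and $\rho_{P,\eps}\to0$ uniformly outside any neighbourhood of $P$. Hence
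\begin{equation}\label{eq:lim1}
\int_X\rho_{P,\eps}\,\omega\wedge\omega_\eps^{n-1}\to0 .
\end{equation}

Let $\Sigma$ be the set, of codimension at least two, where $\cF$ is not a subbundle. Outside $\Sigma$, write the $\omega_\eps$-trace of a $(1,1)$-form as $\tr=\tr_\cF+\tr_\perp$, the sum of its traces on $\cF$ and on the orthogonal complement. We claim that
\begin{equation}\label{eq:lim2}
\int_X\tr_\cF(\tau_{P,\eps})\,\omega_\eps^n\to0\qquad\text{for }P\in I .
\end{equation}
Let $U$ be an open neighbourhood of $\Sigma$. Since $\cF$ is tangent to $P$, on $X\setminus U$ we have $|D's_P(v)|\leq C_U|s_P||v|_\omega$ for $v\in\cF$. Thus $\tau_{P,\eps}|_\cF\leq C_U'\rho_{P,\eps}\,\omega|_\cF$ there. By \eqref{eq:lim1}, the integral over $X\setminus U$ tends to zero.

On $U$ we use $\tau_{P,\eps}\leq\theta_{P,\eps}+C\omega$, with $C$ independent of $\eps$. The forms on the right are closed and positive, and they converge weakly to $[P]+C\omega$. As the potentials converge uniformly, \cite[Chapter III, Corollary 3.6]{Dem12} gives
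\[
(\theta_{P,\eps}+C\omega)\wedge\omega_\eps^{n-1}\to([P]+C\omega)\wedge\omega_\psi^{n-1}.
\]
The limit does not charge $\Sigma$, because $\psi$ is bounded and $\Sigma\cap P$ is a proper analytic subset of the manifold $P$. So its mass on $\overline U$ is arbitrarily small when $U$ is small. This proves \eqref{eq:lim2}.

\smallskip
\noindent\emph{Step 3. The Chern--Weil formula.}
The mean curvature of $\Omega^1_X$ for a K\"ahler metric is minus the Ricci endomorphism. The degree formula for saturated subsheaves \cite[Chapter V, \S8]{Kob87} therefore gives
\[
n\,c_1(\cS)\cdot\gamma^{n-1}\leq-\int_X\tr_\perp(\Ric\omega_\eps)\,\omega_\eps^n .
\]
Insert \eqref{eq:ric}. We have $\tr_\perp\omega_\eps=r$ and $\tr_\perp\eta\geq0$. By \eqref{eq:lim1}, replacing $\theta_{P,\eps}$ by $\tau_{P,\eps}$ changes the integrals by $o(1)$. So
\[
n\,c_1(\cS)\cdot\gamma^{n-1}\leq r\gamma^n+\sum_P(e_P-a_P)\,J_{P,\eps}+o(1),\qquad
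J_{P,\eps}:=\int_X\tr_\perp(\tau_{P,\eps})\,\omega_\eps^n .
\]
Again by \eqref{eq:lim1}, $\int\tr(\tau_{P,\eps})\,\omega_\eps^n\to nP\cdot\gamma^{n-1}$. Hence $0\leq J_{P,\eps}\leq nP\cdot\gamma^{n-1}+o(1)$ for all $P$. For $P\in I$, \eqref{eq:lim2} gives $J_{P,\eps}\to nP\cdot\gamma^{n-1}$. In the limit we obtain
\[
n\,c_1(\cS)\cdot\gamma^{n-1}\leq r\gamma^n+nE\cdot\gamma^{n-1}-n\sum_{P\in I}a_PP\cdot\gamma^{n-1}.\qedhere
\]
\end{proof}

\subsection{Tensors Pulled Back from the Base}

\begin{thm}\label{thm:base}
Let $(Y,\Delta)$ be a pair with $\kappa:=K_Y+\Delta$ psef. Let $\ell$ be a tensor line of degree $m$ on $Y$ with $\lambda:=c_1(\ell,\Delta)$ psef. For every fibration $f:X\to Y$ and $1\leq k\leq\dim X$,
\[
\langle(f^*\lambda)^k\rangle\leq\Big(\frac mk\Big)^k\langle(f^*\kappa)^k\rangle .
\]
\end{thm}

\begin{proof}
Let $d=\dim Y$, fix a K\"ahler class $\omega_Y$, and let $t>0$. Apply Proposition \ref{prop:mmp} with $\beta=t\omega_Y$. Since $(Y,\Delta)$ is log canonical, $K_W+\Delta_W=p^*\kappa+F$ with $F$ effective and $p$-exceptional. Thus
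\[
K_W+\Delta_W+t\,p^*\omega_Y=\gamma+N+F,\qquad (N+F)\cdot\gamma^{d-1}=0 .
\]
For the movable class $\gamma^{d-1}$, Proposition \ref{prop:slope} gives $\mu_{\max}(\Omega^1_W)\leq\gamma^d/d$. By Lemmas \ref{lem:pull} and \ref{lem:tensor},
\[
p^*\lambda\cdot\gamma^{d-1}\leq c_1(p^\#\ell,\Delta_W)\cdot\gamma^{d-1}\leq\frac md\,\gamma^d .
\]
Choose a modification $\pi:X'\to X$ and a fibration $g:X'\to W$ with $p\circ g=f\circ\pi$. Corollary \ref{cor:siu} and (P1) give
\[
\langle(\pi^*f^*\lambda)^k\rangle\leq\Big(\frac mk\Big)^kg^*\gamma^k\leq\Big(\frac mk\Big)^k\big\langle\big(\pi^*f^*(\kappa+t\omega_Y)\big)^k\big\rangle .
\]
Let $\omega_X$ be a K\"ahler class with $\omega_X-f^*\omega_Y$ nef. Pushing forward and using (P3) and (P1), we get
\[
\langle(f^*\lambda)^k\rangle\leq\Big(\frac mk\Big)^k\langle(f^*\kappa+t\omega_X)^k\rangle .
\]
It remains to let $t\to0$.
\end{proof}

\begin{ex}\label{ex:sharp}
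Let $B$ have dimension $k$ and ample canonical bundle, and let $B'$ have nef canonical bundle. Put $X=Q=B\times B'$. The line bundle $L=r\,\mathrm{pr}_1^*K_B$ embeds in $(\Omega^1_X)^{\otimes m}$ with $m=rk$. If $\Xi$ is the pullback of a volume form of mass one on $B'$, then
\[
L^k\cdot\Xi=r^kK_B^k=\Big(\frac mk\Big)^kK_X^k\cdot\Xi>0 .
\]
So the constant is optimal in every dimension $n\geq k$, even among manifolds with ample canonical bundle. If $B'$ is a torus, the two sides of \eqref{eq:main} are equal as classes.
\end{ex}

\section{The Slope Rational Quotient of a K\"ahler Pair}\label{sec:quotient}

\begin{defi}
A \emph{negative fibration} of $(X,\Delta)$ consists of a log modification $(W,\Delta_W)$ and a fibration $h:W\to Y$ of positive relative dimension with the following property: the regular values $y$ for which $(K_W+\Delta_W)|_{W_y}$ is not psef do not form a null set. If $Y$ is a point, this means that $K_W+\Delta_W$ is not psef.
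\end{defi}

\subsection{Foliations of Positive Slope}

The first lemma is a version with real boundary of \cite[Theorem 1.2]{CP25}, and it is proved by the same method.

\begin{lem}\label{lem:rel}
Let $(W,\Delta_W)$ be a pair, and let $h:W\to Y$ be a fibration with rationally connected general fibre. Let $B$ be the horizontal part of $\Delta_W$. Put $R_h=\sum(t_E-1)E$, where $E$ runs over the prime divisors mapping onto divisors. If $(K_W+B)|_{W_y}$ is psef for almost every $y$, then $K_{W/Y}+B-R_h$ is psef.
\end{lem}

\begin{proof}
A fibration of compact K\"ahler manifolds with rationally connected general fibre is projective \cite[Theorem 4.1 and Corollary 4.2]{CH24}. So there are a line bundle $A$ with a smooth metric and a K\"ahler form $\omega_Y$ such that $\Theta(A)+h^*\omega_Y$ is a K\"ahler form. Fix a rational $\eps>0$. Choose a rational divisor $B'$ with the same support as $B$ and coefficients in $(0,1)$, so close to $B$ that $\eps(A+h^*\omega_Y)+B'-B$ is K\"ahler.

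Then $K_W+B'+\eps A$ is big on almost every fibre. By countability and semicontinuity, there is a sufficiently divisible $r$ such that
\[
M:=r(K_{W/Y}+B'+\eps A)
\]
has nonzero sections on the general fibre. There $B'$ is klt, so these sections have finite $L^{2/r}$ norm for the metric defined by $B'$ and $A$.

Consider the fibrewise $L^{2/r}$ Bergman metric on $M$. Over a ball on which $\omega_Y=dd^c\rho$, multiplying the metric of $A$ by $e^{-\rho\circ h}$ makes it positively curved, and multiplies the Bergman metric by $e^{-r\eps\rho\circ h}$. For a projective fibration and a semipositively curved twist, the Bergman metric extends over the singular fibres with semipositive curvature, provided it is not identically infinite (\cite{BP08}, \cite[Theorem 4.2.2]{PT18}). Hence our metric extends to $W$ with curvature at least $-r\eps\,h^*\omega_Y$.

Near a general point of $E$, write $h(z)=(z_1^{t_E},z_2,\dots,z_d)$. A fibrewise section of norm one has the form $u\,(dz_{d+1}\wedge\dots\wedge dz_n)^{\otimes r}$, and the mean value inequality in the fibre variables bounds $|u|$ uniformly. As a section of $M$, its coefficient is $\pm u\,(t_Ez_1^{t_E-1})^r$. So the curvature current has generic Lelong number at least $r(t_E-1)$ along $E$. By Siu's decomposition,
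\[
K_{W/Y}+B'+\eps(A+h^*\omega_Y)-R_h
\]
is psef. Let $\eps\to0$ and $B'\to B$.
\end{proof}

We also use the following theorem of Ou and Cao--P\u aun (\cite[Theorem 1.4]{Ou25}, \cite[Corollary 1.5]{CP25}). Let $\cG\subset T_X$ be a foliation, and suppose that for some movable class every nonzero torsion-free quotient of $\cG$ has positive ordinary degree. Then $\cG$ is induced by a meromorphic fibration with rationally connected general fibre.

\begin{prop}\label{prop:fol}
Let $(X,\Delta)$ be a pair and $\alpha$ a movable class with $\mu_0:=\mu_{\max}(T_X)>0$. There is a saturated subsheaf $\cG\subset T_X$ of slope $\mu_0$ which is the foliation of a negative fibration.
\end{prop}

\begin{proof}
Ordinary degrees of subsheaves of $T_X$ are bounded above, so $\mu_0<\infty$ by \eqref{eq:c1}. We show that the supremum is attained, by the argument of \cite{GKP16}. Choose saturated subsheaves $\cG_i$ with $\mu(\cG_i)\to\mu_0$, of constant rank as large as possible. Apply \eqref{eq:bounded} to
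\[
\cG_i/(\cG_i\cap\cG_j)\to(\cG_i+\cG_j)^{\rm sat}/\cG_j,
\]
and use $\deg(\cG_i\cap\cG_j)\leq\mu_0\rk(\cG_i\cap\cG_j)$. It follows that the slope of $(\cG_i+\cG_j)^{\rm sat}$ tends to $\mu_0$ as $i,j\to\infty$. By maximality of the rank, the sequence is eventually equal to a sheaf $\cG$, of slope $\mu_0$. By additivity, the torsion-free quotients of $\cG$ have slope at least $\mu_0$, and
\[
\mu_{\max}(\cG^*)=-\mu_0,\qquad\mu_{\max}(T_X/\cG)\leq\mu_0 .
\]

The Lie bracket defines a morphism $\cG\otimes\cG\to T_X/\cG$. It is bounded. Indeed, for a frame of type (a) the brackets $[v_i,v_j]$ lie in $T_X(-\log P)$, and for a frame of type (b) they are annihilated by $dz_1$. If this morphism were nonzero, it would span a rank-one subsheaf of $\cG^*\otimes\cG^*\otimes(T_X/\cG)$ of nonnegative degree. But Lemma \ref{lem:tensor} bounds that degree by $-2\mu_0+\mu_0<0$. Hence $\cG$ is a foliation.

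The metric $g_\Delta$ dominates a smooth metric on $X$, so every quotient of $\cG$ has weights $w_P\leq0$. Its ordinary degree is therefore positive. By the theorem quoted above, $\cG$ is induced by a meromorphic fibration with rationally connected general fibre. Take a model $\pi:(W,\Delta_W)\to(X,\Delta)$, $h:W\to Y$ as in Lemma \ref{lem:model}.

The canonical class of the foliation defined by $h$ is $K_{W/Y}-R_h$ up to $h$-exceptional divisors, and $\pi$ contracts these. The components of $\Delta$ of type (b) are exactly the horizontal ones. So \eqref{eq:c1} gives
\[
-c_1(\cG,\Delta)=\pi_*(K_{W/Y}+B-R_h).
\]
This class is negative on $\alpha$, so it is not psef. By Lemma \ref{lem:rel}, $h$ is a negative fibration.
\end{proof}

\subsection{Descent of Pseudo-effective Tensor Lines}

\begin{prop}\label{prop:descent}
Let $(X,\Delta)$ be a pair with $K_X+\Delta$ not psef. There is a meromorphic fibration $g:X\dashrightarrow Z$ with $\dim Z<\dim X$ such that every psef tensor line on $(X,\Delta)$ is the pullback of a tensor line on $Z$.
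\end{prop}

\begin{proof}
The constant map is a negative fibration. Choose a negative fibration $g$ of minimal relative dimension. By Lemma \ref{lem:pull}, psef tensor lines stay psef on log modifications, so we may assume that $g:X\to Z$ is holomorphic. Let $\cV\subset T_X$ be its foliation and $\cN\subset\Omega^1_X$ the annihilator of $\cV$. If $Z$ is a point, then $\cN=0$, and Step 3 will show that there are no psef tensor lines.

\smallskip
\noindent\emph{Step 1. A vertical movable class.}
A psef class on $X$ restricts to a psef class on almost every fibre. Applying this to a countable dense subset of the psef cone, we see that almost every fibre has this property for all psef classes at once. Choose such a regular fibre $F$ on which $K_X+\Delta$ is not psef. By separation of convex cones, there is a movable class $\alpha_F$ on $F$ with $(K_X+\Delta)|_F\cdot\alpha_F<0$. Its pushforward $\alpha$ is movable on $X$. All slopes below are taken with respect to $\alpha$.

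The class $\alpha$ vanishes on pullbacks from $Z$. It also vanishes on vertical divisors, since such a divisor misses some regular fibre and all regular fibres are isotopic.

Near a general point of a horizontal divisor, the metric on $\cN$ is comparable to the pullback of a smooth metric on $\Omega^1_Z$, as in Lemma \ref{lem:pull}. Let $\cS$ be a saturated subsheaf of $\cN^{\otimes j}$ or of $T_X/\cV$. Then $c_1(\cS,\Delta)$ differs by a vertical divisor from the class of a line subsheaf $\cL\subset g^*\cE$, where $\cE$ is a vector bundle on $Z$. A smooth metric on $\cE$ induces a singular metric on $\cL$ with curvature at most $Cg^*\omega_Z$. So $Cg^*\omega_Z-\cL$ is psef, and $\deg\cS\leq0$. Thus
\[
\mu_{\max}(\cN)\leq0,\qquad\mu_{\max}(T_X/\cV)\leq0 .
\]
Similarly, $c_1(\cN,\Delta)$ equals $g^*K_Z$ up to a vertical divisor. Hence
\[
\deg\cV=-(K_X+\Delta)\cdot\alpha>0 .
\]

\smallskip
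\noindent\emph{Step 2. The sheaf $\cV$ is semistable.}
Let $\cG$ be given by Proposition \ref{prop:fol}. The morphism $\cG\to T_X/\cV$ is bounded, and all nonzero torsion-free quotients of $\cG$ have positive slope. By \eqref{eq:bounded} and Step 1, this morphism is zero. So $\cG\subset\cV$. Since $\cG$ comes from a negative fibration, the minimality of $g$ forces $\cG=\cV$. In particular $\mu_{\max}(\cV^*)<0$.

\smallskip
\noindent\emph{Step 3. Descent.}
Let $\ell$ be a psef tensor line of degree $m$, so that $\deg\ell\geq0$. In codimension one, $(\Omega^1_X)^{\otimes m}$ has a filtration starting with $\cN^{\otimes m}$ whose graded pieces are tensor products of copies of $\cN$ and $\cV^*$. If $\ell$ is not generically contained in $\cN^{\otimes m}$, it has a nonzero bounded morphism to a piece with at least one factor $\cV^*$. Then \eqref{eq:bounded} and Lemma \ref{lem:tensor} give $\deg\ell<0$, a contradiction.

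So $\ell$ agrees generically with a saturated line subsheaf $\cL\subset g^*(\Omega^1_Z)^{\otimes m}$, and $\cL-c_1(\ell,\Delta)$ is the class of a vertical divisor. On almost every fibre $F'$, the bundle $\cL|_{F'}$ is psef and has a nonzero morphism to a trivial bundle. Each nonzero component of this morphism is a section of $\cL^{-1}|_{F'}$. It has no zeros, because $\cL|_{F'}$ is psef. Hence the ratios of the components are constant on $F'$.

The meromorphic map from $X$ to the bundle of lines in $(\Omega^1_Z)^{\otimes m}$ defined by $\cL$ is therefore constant on almost every fibre. Its image is an irreducible analytic set mapping bimeromorphically onto $Z$. As in the proof of \cite[Theorem 4.5]{Liu26}, this meromorphic section defines a tensor line $\ell_Z$ with $g^\#\ell_Z=\ell$.
\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We use Liu's descent theorem \cite[Theorem 4.14 and Remark 4.6]{Liu26}. It states that $\dim Q>0$, and that there are a psef saturated line bundle $M\subset(\Omega^1_Q)^{\otimes m}$, an effective divisor $E$ and an $f$-degenerate divisor $D$ with $L+E=f^*M+D$. By (P1), Theorem \ref{thm:deg} and Theorem \ref{thm:base},
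\[
\langle L^k\rangle\leq\langle(f^*M+D)^k\rangle=\langle(f^*M)^k\rangle\leq\Big(\frac mk\Big)^k\langle(f^*K_Q)^k\rangle .
\]
Example \ref{ex:sharp} shows that the constant is optimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Consider the meromorphic fibrations $X\dashrightarrow R$ such that every psef tensor line on $(X,\Delta)$ is a pullback from $R$. The identity is one of them. Choose one with $\dim R$ minimal, and take a model $\pi$, $f$ as in Lemma \ref{lem:model}.

Let $\ell_R$ be any tensor line on $R$, and let $\ell$ be its pullback to $X$. Then $\pi^\#\ell=f^\#\ell_R$, so Lemma \ref{lem:pull} gives
\begin{equation}\label{eq:compare}
\pi^*c_1(\ell,\Delta)+D'=f^*c_1(\ell_R,\Delta_R)+D,
\end{equation}
with $D'$ $\pi$-degenerate and $D$ $f$-degenerate. By Theorem \ref{thm:deg}, $\ell$ is psef if and only if $\ell_R$ is. This proves (2).

If $K_R+\Delta_R$ were not psef, Proposition \ref{prop:descent} would give $R\dashrightarrow Z$, with $\dim Z<\dim R$, such that every psef $\ell_R$ is a pullback from $Z$. This contradicts the minimality of $R$ and proves (1).

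If $\ell$ is psef, then \eqref{eq:compare}, Theorem \ref{thm:deg} and (P3) give
\[
\langle c_1(\ell,\Delta)^k\rangle=\pi_*\big\langle\big(f^*c_1(\ell_R,\Delta_R)\big)^k\big\rangle,\qquad
\nu(c_1(\ell,\Delta))=\nu(c_1(\ell_R,\Delta_R)).
\]
Now (3) follows from Theorem \ref{thm:base}. For $k>\nu(K_R+\Delta_R)$, the right-hand side of (3) vanishes by Theorem \ref{thm:deg}. This gives the inequality of numerical dimensions. If $d=\dim R>0$, equality holds for $\ell_R=\Omega^d_R\subset(\Omega^1_R)^{\otimes d}$, whose class is $K_R+\Delta_R$.

For uniqueness, let $g:X\dashrightarrow Z$, with $\dim Z>0$, have a neat model on which $K_Z+\Delta_Z$ is psef. By \eqref{eq:compare} for $g$, the pullback of $\det\Omega^1_Z$ is a psef tensor line on $(X,\Delta)$. By (2) it comes from $R$. At a general point we therefore have $g^*\Omega^1_Z\subset f^*\Omega^1_R$, so $g$ factors meromorphically through $f$. Thus any two fibrations satisfying (1) and (2) factor through each other.

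Finally, let $\Delta=0$, and take a neat model of the rational quotient $X\dashrightarrow Q$. It satisfies (1) because $K_Q$ is psef \cite{Ou25}. It satisfies (2) because psef tensor lines on $X$ come from $Q$ by \cite[Theorem 4.5 and Remark 4.6]{Liu26}, and the lines on $Q$ so obtained are psef by \eqref{eq:compare}. Hence it coincides with $X\dashrightarrow R$.
\end{proof}

\end{document}
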